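\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}

\title[The sharp Osserman-type inequality in $\mathbb{S}^3_1$]
{The sharp Osserman-type inequality \\ for CMC $1$ faces in de Sitter $3$-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dS}{\mathbb{S}^3_1}
\newcommand{\Ord}{\operatorname{Ord}}
\newcommand{\Ai}{\operatorname{Ai}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

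\begin{abstract}
For every genus and every number of ends, we determine which finite degrees
occur for the hyperbolic Gauss map of a complete CMC $1$ face in de Sitter
$3$-space. In particular, the Osserman-type inequality is attained for every
non-compact topological type except genus one or two with one end, and in these
two cases the degree must be infinite. We also show that an embedded complete
end is regular, so that equality in the inequality is equivalent to proper
embeddedness of the ends alone.
\end{abstract}

\maketitle

\section*{Introduction}

Spacelike surfaces of constant mean curvature (CMC) $1$ in de Sitter $3$-space
$\dS$ are projections of holomorphic null curves in $SL(2,\C)$ \cite{AA}.
Their global theory has to allow singular points, and for this purpose Fujimori
\cite{F} introduced CMC $1$ faces. Let $f:M\to\dS$ be a complete CMC $1$ face of
genus $\gamma$ with $n$ ends and hyperbolic Gauss map $G$. Assuming that $f$ is
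of finite type and has elliptic ends, he proved the Osserman-type inequality
$2\deg(G)\ge-\chi(M)+n$, that is,
\[
\deg(G)\ge\gamma+n-1 .
\]
It is the counterpart of an inequality of Umehara and Yamada in hyperbolic
$3$-space $\mathbb{H}^3$ \cite{UY}. Fujimori, Rossman, Umehara, Yamada and Yang
\cite{FRUYY1} later showed that completeness alone is sufficient, and that
equality holds exactly when all ends are regular and properly embedded.
We recall what we need from these papers in Section \ref{sec:faces}.

In $\mathbb{H}^3$, Yu \cite{Yu} proved that irregular ends of finite total
curvature intersect themselves. In Section \ref{sec:embedded} we prove this for
complete ends in $\dS$. Hence regularity can be removed from the condition for
equality.

It remains to ask whether the inequality is the best one for a given topology.
For minimal surfaces in $\R^3$ it is not: the plane and the catenoid are the
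only complete examples of finite total curvature with at most two ends, all
embedded \cite{S}. In $\dS$, equality is attained by the horosphere, by
catenoids, by the trinoids of Lee and Yang \cite{LY}, and by the surfaces of
genus one with two ends in \cite{FRUYY2}. The last ones are deformations of
maximal surfaces; see \cite{FGP} for more on that method, and \cite{CDKM} for
maximal surfaces of higher genus. Fujimori and Rossman \cite{FR} found examples
with $n=2$ and $\gamma\le20$ numerically.
In Section \ref{sec:osserman} we give our main result (Theorem \ref{th:main}),
which settles the question and describes the whole range of the degree.
{\it
A complete CMC $1$ face of genus $\gamma$ with $n$ ends and $\deg(G)=d<\infty$
exists if and only if
\begin{itemize}
\item $n\ge2$ and $d\ge\gamma+n-1$, or
\item $n=1$, and either $\gamma=d=0$ or $3\le\gamma\le d\le2\gamma-2$, or
\item $n=0$, $\gamma\ge3$ and $d=\gamma-1$.
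\end{itemize}
}
Our examples with $d=\gamma+n-1$ are embedded outside a compact set. This gives
an affirmative answer to the questions on CMC $1$ faces in
\cite[Problems 1 and 2]{FRUYY2}. Note that the list includes surfaces with a
single embedded end, and compact surfaces, of every genus $\gamma\ge3$.

The examples are constructed in Section \ref{sec:examples}. They have a very
large Hopf differential, and Section \ref{sec:period} solves the period problem
in that regime. There we use variants of the coordinates of Fock and Goncharov
\cite{FG} (see \cite{CS} for cone points), and we follow Gaiotto, Moore and
Neitzke \cite{GMN} in approximating them by periods through the WKB method.
Real monodromy was treated as a quantization condition in \cite{T}, and WKB
analysis was used to find holomorphic systems with real monodromy, without the
null condition, in \cite{BDHH}. Our method needs the periods to be
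non-degenerate, and we deduce this from Deligne's theorems on monodromy
\cite{D1}.

\section{Complete CMC $1$ faces}
\label{sec:faces}

We regard $\dS$ as the set of Hermitian $2\times2$ matrices $X$ with
$\det X=-1$, with the metric $-\det(dX)$, and put $e_3=\mathrm{diag}(1,-1)$.
By \cite[Theorem 1.9]{F}, a {\em CMC $1$ face} on a connected Riemann surface
$M$ is a map $f=Fe_3F^*:M\to\dS$, where $F:\widetilde M\to SL(2,\C)$ is a
holomorphic immersion of the universal cover with monodromy in $SU(1,1)$, and
\begin{equation}\label{eq:lift}
F^{-1}dF=\begin{pmatrix}g&-g^2\\1&-g\end{pmatrix}\omega,
\qquad |g|\not\equiv1 .
\end{equation}
The singular set is $\{|g|=1\}$. A change of the lift $F$ changes the secondary
Gauss map $g$ by an element of $PSU(1,1)$, and replacing $f$ by $-f$ changes $g$
into $1/g$. The hyperbolic Gauss map $G=dF_{11}/dF_{21}$ and the Hopf
differential $Q=\omega\,dg$ are defined on $M$. The map $G$ is constant if and
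only if $Q\equiv0$. In that case $f$ is a local isometry into a horosphere,
which is a Euclidean plane. Otherwise, writing $S$ for the Schwarzian
derivative, we have
\begin{gather}
ds^2=(1-|g|^2)^2\left|\frac{Q}{dg}\right|^2,\qquad S(g)-S(G)=2Q,
\label{eq:basic}\\
dF\,F^{-1}=\begin{pmatrix}G&-G^2\\1&-G\end{pmatrix}\eta,
\qquad \eta=\frac{Q}{dG}.
\label{eq:dual}
\end{gather}
The face is {\em complete} if $ds^2$ agrees with a complete Riemannian metric
outside a compact set.

\begin{theorem}[{\cite[Theorems I, II and Appendix A]{FRUYY1}}]\label{th:known}
Let $f:M\to\dS$ be a complete CMC $1$ face. Then
$M=\overline M\setminus\{p_1,\dots,p_n\}$ for a compact Riemann surface
$\overline M$, say of genus $\gamma$, on which $Q$ is meromorphic. The monodromy
at each end $p_j$ is elliptic $($possibly $\pm I)$ or parabolic. Moreover
$\deg(G)\ge\gamma+n-1$, with equality if and only if all ends are regular and
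properly embedded.
\end{theorem}

Here an end is {\em regular} if $G$ is meromorphic there, and $\deg(G)=\infty$
if some end is irregular. The next lemma is a form of the description of
complete ends in \cite{FRUYY1}.

\begin{lemma}\label{lm:normal}
Let $p$ be an end of a complete CMC $1$ face with $Q\not\equiv0$. After
replacing $f$ by $-f$ if necessary, there are a lift and a coordinate $z$
centered at $p$ such that
\begin{equation}\label{eq:normal}
g=z^\mu\quad(\mu>0)\qquad\text{or}\qquad g=\frac{\log z+1}{\log z-1}.
\end{equation}
The end is regular if and only if $\Ord_pQ\ge-2$.
\end{lemma}

\begin{proof}
The singular set is compact, so we may assume $|g|<1$ near $p$. In the elliptic
case we may assume that the monodromy is a rotation about $0$. Then $g$ is a
real power of $z$ times a single-valued function, which is meromorphic at $p$
because $g$ is bounded. Either $g\to0$, or $g$ is holomorphic at $p$ with
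$|g(p)|<1$ and we can move $g(p)$ to $0$. This gives the first form. In the
parabolic case a M\"obius transform $\tilde g$ of $g$ has negative real part and
changes by $\pm2\pi i$ around $p$. The bounded function $e^{\tilde g}$ then has
a simple zero at $p$, and we take it as $z$.

In both cases $S(g)$ has at most a double pole. The single-valued function $G$
is meromorphic at $p$ if and only if $S(G)$ has at most a double pole, so the
last assertion follows from \eqref{eq:basic}.
\end{proof}

Conversely, let $G$ be a non-constant meromorphic function and $\eta$ a
meromorphic $1$-form on $\overline M$ such that
\begin{equation}\label{eq:immersed}
(1+|G|^2)^2|\eta|^2\ \text{ is a Riemannian metric on }
M=\overline M\setminus\{p_1,\dots,p_n\}.
\end{equation}
We put $Q=\eta\,dG$ and consider the equation
\begin{equation}\label{eq:hill}
\psi''=V\psi,\qquad V\,dz^2=-Q-\tfrac12S(G).
\end{equation}
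Here $\psi$ is a $(-1/2)$-differential, for some fixed square root of the
canonical bundle. The equation is then independent of the coordinate. The
Wronskian $\langle\psi_1,\psi_2\rangle=\psi_1\psi_2'-\psi_2\psi_1'$ of two
solutions is constant, and the monodromy lies in $SL(2,\C)$. We shall use the
following standard criterion.

\begin{lemma}\label{lm:construct}
The local monodromy of \eqref{eq:hill} at each point of $M$ is $\pm I$.
If a ratio $g$ of independent solutions has monodromy in $PSU(1,1)$, then
$G$, $Q$ and $g$ belong to a CMC $1$ face $f:M\to\dS$.
Suppose further that at each $p_j$ we have $g=z^{\pm\mu_j}$, up to $PSU(1,1)$
and the choice of $z$, with $\mu_j>0$ and $\Ord_{p_j}Q\le\mu_j-2$.
Then $f$ is complete and has regular elliptic ends.
\end{lemma}

\begin{proof}
By \eqref{eq:immersed}, a solution $F$ of \eqref{eq:dual} is a holomorphic null
immersion of $\widetilde M$. For a column $(u_1,u)$ of $F$, the function
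$\chi=u_1-Gu$ satisfies
\begin{equation}\label{eq:column}
du=\chi\,\eta,\qquad d\chi=-u\,dG .
\end{equation}
So the two columns give a basis $\psi=\chi/\sqrt{G'}$ of solutions of
\eqref{eq:hill}. Up to sign, its ratio is the secondary Gauss map
$-dF_{22}/dF_{21}$, which is meromorphic on $\widetilde M$. This proves the
first assertion. Multiplying $F$ on the right by a constant, we may assume that
its secondary Gauss map is the given $g$. Then $F$ has monodromy in $SU(1,1)$.
Under the last hypothesis, \eqref{eq:basic} shows that $ds^2$ is bounded below
near $p_j$ by a positive multiple of $|dz/z|^2$.
\end{proof}

\begin{remark}\label{rm:exponent}
Suppose that $g$ has monodromy in $PSU(1,1)$, and that \eqref{eq:hill} has a
regular singular point whose exponent difference $\mu$ is real and not an
integer. The local monodromy is then a non-trivial rotation, and an element of
$PSU(1,1)$ moves its fixed points to $0$ and $\infty$. Thus $g=z^{\pm\mu}$
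automatically. If $G$ has local degree $m$ and $Q=(cz^{-2}+\cdots)dz^2$, then
$\mu^2=m^2-4c$.
\end{remark}

\section{Embeddedness of complete ends}
\label{sec:embedded}

\begin{theorem}\label{th:irregular}
A complete CMC $1$ face is not injective on any neighborhood of an irregular
end.
\end{theorem}

\begin{proof}
Take $g$ as in \eqref{eq:normal}. At the end, $Q$ has a pole of order $r\ge3$.
In any sector, $w=\int\sqrt Q$ is asymptotic to a constant multiple of
$z^{1-r/2}$. So it has an inverse branch $z(w)$ for $|\arg w|<3\pi/4$ and $|w|$
large, and
\begin{equation}\label{eq:logz}
z\to0,\qquad w\,\frac{d\log z}{dw}\to-\frac{2}{r-2}\qquad(w\to\infty).
\end{equation}
We work on the half-plane $\Re w\ge K$, and $o(1)$ denotes a quantity that is
uniformly small there when $K$ is large. By \eqref{eq:normal}, \eqref{eq:logz}
and Cauchy's estimates,
\[
\frac{g_{ww}}{g_w}=O(w^{-1}),\qquad S_w(g)=O(w^{-2}),\qquad
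h:=\frac{1-|g|^2}{|g_w|}\to\infty\qquad(w\to\infty).
\]

Let $(A_j,B_j)$ be the $j$-th row of $F$, and put $\varphi_j=gA_j+B_j$.
By \eqref{eq:lift}, $d\varphi_j=A_j\,dg$ and $dA_j=\varphi_j\,\omega$.
Hence the functions $\xi_j=\varphi_j/\sqrt{g_w}$ are independent solutions of
\[
\xi_{ww}=\left(1-\tfrac12S_w(g)\right)\xi .
\]
Each point of the half-plane is joined to $+\infty$, and to $K+i\infty$, by
paths on which $\Re w$ is weakly monotone and $\int|S_w(g)\,dw|=O(1/K)$. By the
Liouville--Green approximation \cite[Chapter 6, \S11]{O}, there are solutions
$e^{\mp w}(1+o(1))$ with derivatives $\mp e^{\mp w}(1+o(1))$. After a rigid
motion, $\xi_1$ and $\xi_2$ are these two solutions multiplied by a constant
$\kappa$. Then
\[
A_1=-\frac{\kappa e^{-w}}{\sqrt{g_w}}(1+o(1)),\quad
A_2=\frac{\kappa e^{w}}{\sqrt{g_w}}(1+o(1)),\quad
B_j=-A_j\bigl(g+O(|g_w|)\bigr).
\]
The entries of $f$ are
$f_{jk}=A_j\overline{A_k}-B_j\overline{B_k}
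=(1-|g|^2)A_j\overline{A_k}(1+o(1))$. Therefore
\[
f_{22}=|\kappa|^2h\,e^{2\Re w}(1+o(1)),\qquad
\zeta:=\frac{f_{12}}{f_{22}}=-e^{-2L(w)},
\]
where $L$ is smooth and $|L(w)-w|<1$ if $K$ is large.

The functions $\zeta$ and $f_{22}$ are coordinates on the part of $\dS$ where
$f_{22}>0$, and the metric there is $f_{22}^2|d\zeta|^2-(df_{22}/f_{22})^2$.
Since the end is a spacelike immersion, $L$ is a local diffeomorphism. Because
$|L-w|<1$, the whole line $L(K+3)+iy$ $(y\in\R)$ lifts to a curve $w(y)$ in the
half-plane. The function $f_{22}(w(y))$ tends to $+\infty$ as $y\to\pm\infty$,
so it has a minimum, say at $y_0$. The difference
$f_{22}(w(y+\pi))-f_{22}(w(y))$ is non-negative at $y_0$ and non-positive at
$y_0-\pi$, so it vanishes for some $y$. Since $\zeta$ also takes the same value
at $w(y)$ and $w(y+\pi)$, so does $f$.

The distance between these two points lies between $\pi-2$ and $\pi+2$. By
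\eqref{eq:logz}, the two values of $\log z$ differ by a small non-zero amount.
So the points are distinct in $M$, and they tend to the end as $K\to\infty$.
\end{proof}

\section{The period problem for large Hopf differentials}
\label{sec:period}

In this section $(Y_a,q_a)$, $a\in\mathcal N$, is a holomorphic family of
compact Riemann surfaces of genus $h$ with meromorphic quadratic differentials.
We assume that $q_a$ has $N$ poles and $4h-4+N$ zeros, all simple, and that
\[
E:=6h-6+2N>0 .
\]
We call these zeros and poles the {\em vertices}. Let $\Sigma_a\to Y_a$ be the
double cover, branched at the vertices, on which $v_a=\sqrt{q_a}$ is a
holomorphic $1$-form. Let $H$ be the part of $H^1(\Sigma_a,\C)$ that is odd
under the deck involution. It has dimension $E$. It carries a complex
conjugation, the intersection form $\Omega$, and a Hodge decomposition
$H^{1,0}_a\oplus H^{0,1}_a$. Parallel transport identifies the spaces $H$ over
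the universal cover of $\mathcal N$, and there $\Pi(a)=[v_a]$ is a holomorphic
map into $H$. Let $T_a$ be the image of $d\Pi_a$.

\begin{definition}
A point $a$ is {\em non-degenerate} if $\dim\mathcal N=E/2$ and
$T_a\oplus\overline{T_a}=H$. Equivalently, $\Im\Pi$ is a local diffeomorphism
at $a$.
\end{definition}

The class $[v]$ is a local coordinate on the space of all such pairs $(Y,q)$
\cite{V}. We call the family {\em effective} if each isomorphism class of pairs
occurs for only finitely many $a$. In that case $\Pi$ is an immersion at a
general point.

We prove two propositions. The first provides non-degenerate points.

\begin{proposition}\label{pr:hodge}
Suppose that the family is algebraic and effective, and that $\mathcal N$ is a
smooth connected quasi-projective variety of dimension $E/2$. If the $1$-form
$\Omega(\Pi,d\Pi)$ vanishes, then $\mathcal N$ has a non-degenerate point.
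\end{proposition}

\begin{proof}
Fix a point $a$ at which $\Pi$ is an immersion, and put $T=T_a$. Differentiating
$\Omega(\Pi,d\Pi)=0$ shows that $\Omega$ vanishes on $T$. Let
$\mathcal G\subset Sp(H)$ be the Zariski closure of the monodromy group of $H$
over $\mathcal N$. It is defined over $\R$, and after passing to a finite cover
of $\mathcal N$ it is connected. We use two results of Deligne
\cite[4.1.2 and 4.2.9]{D1}:
\begin{enumerate}
\item[(a)] $\mathcal G$ is semisimple;
\item[(b)] the $\mathcal G$-invariants in any tensor power of $H$ form a Hodge
substructure, which does not depend on the point of $\mathcal N$.
\end{enumerate}

Assume that no point is non-degenerate. The determinant of the vectors
$\partial_i\Pi(b)$ and $\overline{\partial_j\Pi(b')}$ is holomorphic in $b$,
antiholomorphic in $b'$, and zero for $b=b'$. So it vanishes for all $b$ and
$b'$ in the universal cover. Taking for these the translates of $a$, and then
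passing to the Zariski closure, we get
\begin{equation}\label{eq:meet}
AT\cap A'\overline T\ne0\qquad\text{for all }A,A'\in\mathcal G .
\end{equation}

Let $J$ act as $1$ on $H^{1,0}_a$ and as $-1$ on $H^{0,1}_a$. A reductive group
is the stabilizer of its invariant tensors \cite[Proposition 3.1]{D2}. So, as in
\cite{A}, (b) implies that $J$ normalizes the Lie algebra $\mathfrak g$ of
$\mathcal G$. By (a) we can write uniquely $J=J_1+J_2$, where
$J_1\in\mathfrak g$ and $J_2$ commutes with $\mathfrak g$. These operators
commute and are diagonalizable, and $\overline{J_1}=-J_1$.

An eigenspace of $J_2$ is stable under $\mathfrak g$ and $J$. Let $p$ and $p'$
be the dimensions of its $(1,0)$- and $(0,1)$-parts. Since $J_1$ has trace zero
on it, the eigenvalue of $J_2$ is $\kappa=(p-p')/(p+p')$. Thus $J_1$ acts on the
two parts by $1-\kappa\ge0$ and $-1-\kappa\le0$. It follows that the eigenspaces
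of $J_1$ with positive (resp.\ negative) eigenvalue lie in $H^{1,0}_a$
(resp.\ $H^{0,1}_a$), and that
\[
\ker J_1=U\oplus\overline U,\qquad U:=\ker(J_2-1)\subset H^{1,0}_a .
\]
By (a), $\mathcal G$ acts trivially on the top exterior power of $U$. So by (b),
$U\subset H^{1,0}_b$ for every $b$. Since $\Pi(b)\in H^{1,0}_b$, we have
$\Omega(\Pi(b),U)=0$ for every $b$, and hence $\Omega(T,U)=0$.

Now let $T_\infty=\lim_{s\to+\infty}e^{sJ_1}T$ in the Grassmannian. This space
is $J_1$-invariant, and $\Omega(T_\infty,T_\infty)=\Omega(T_\infty,U)=0$.
By \eqref{eq:meet}, $T_\infty\cap\overline{T_\infty}\ne0$, so this intersection
contains an eigenvector $\xi$ of $J_1$. We have $\Omega(\xi,\bar\xi)=0$. If the
eigenvalue is not zero, $\xi$ has type $(1,0)$ or $(0,1)$. If it is zero,
$\Omega(\xi,U)=0$ forces $\xi\in U$. In both cases we contradict the
definiteness of $i\Omega(\xi,\bar\xi)$ on $H^{1,0}_a$ and on $H^{0,1}_a$.
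\end{proof}

A {\em flat coordinate} on $Y_a$ is a local primitive $w$ of $\sqrt{q_a}$.
A direction is horizontal (resp.\ vertical) if $dw$ is real (resp.\ imaginary)
on it. We call a non-degenerate point $a_0$ {\em good} if $q_{a_0}$ has no
horizontal segment with both endpoints at vertices, and has a non-vertical
closed geodesic $c$ that avoids the vertices.

\begin{remark}\label{rm:good}
A closed geodesic avoiding the vertices always exists \cite{M}, and only
countably many directions contain a segment between vertices. Multiplying $q_a$
by a constant does not change $T_a$. So a family that is invariant under such
multiplication has a good point as soon as it has a non-degenerate one.
\end{remark}

The second proposition solves the period problem near a good point.

\begin{proposition}\label{pr:wkb}
Let $a_0$ be a good point. For $a$ near $a_0$ and large $\lambda>0$, let
$\psi''=V_{\lambda,a}\psi$ be an equation for $(-1/2)$-differentials on $Y_a$.
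Assume that, for any choice of sufficiently small disks about the vertices, the
following hold for large $\lambda$:
\begin{enumerate}
\item outside the disks, $V_{\lambda,a}$ is holomorphic in $z$ and $a$, and
$\lambda^{-2}V_{\lambda,a}dz^2\to q_a$ uniformly as $\lambda\to\infty$;
\item the monodromy around a disk is $\pm I$ if its vertex is a zero, and has
real trace if its vertex is a pole.
\end{enumerate}
Then for any neighborhood $B$ of $a_0$ and all large $\lambda$, there is an
$a\in B$ with the following property. The monodromy outside the disks preserves
a real plane $\mathcal V$ of solutions on which the Wronskian is real and
non-zero. In particular, if $\psi_1,\psi_2$ is a basis of $\mathcal V$, then
$(\psi_1+i\psi_2)/(\psi_1-i\psi_2)$ has monodromy in $PSU(1,1)$.
\end{proposition}

The proof needs a decomposition of $Y=Y_{a_0}$ and two lemmas.
Three horizontal trajectories leave each zero, and one leaves each pole. Since
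none of them reaches a vertex, each is dense (see \cite[\S1]{MT}), and $c$ is
not horizontal. We stop each of these trajectories when it first meets $c$, and
call the resulting segment a {\em prong}.

Cut $Y$ along $c$ and the prongs. Following the horizontal trajectories from $c$
until they return to $c$, we see that the pieces are parallelograms. Each has
two sides on $c$, which we call its {\em bases}. Each of its two horizontal
sides consists of two prongs meeting at a vertex; at a pole these are the same
prong. There are $3(4h-4+N)+N=2E$ horizontal sides, and so there are $E$
parallelograms $R_1,\dots,R_E$. A vertex has an odd number of prongs, so two
cyclically consecutive ones arrive at the same side of $c$. We may therefore
assume that both bases of $R_1$ lie on the same side of $c$. The whole picture
persists for $a$ in a small ball $B$ about $a_0$, to which we restrict from now
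on.

For $1\le e\le E$, let $\beta_e$ be the segment in $R_e$ that joins the vertices
on its two horizontal sides. Fix two prongs $k_+$ and $k_-$ that arrive at
opposite sides of $c$, and let $\beta_0$ consist of $k_+$, an arc of $c$, and
$k_-$. Put $Z_e(a)=\int_{\beta_e}\sqrt{q_a}$, with signs to be chosen later.

\begin{lemma}\label{lm:basis}
The map $(\Im Z_e)_{e\ne1}:B\to\R^E$ is a local diffeomorphism at $a_0$.
\end{lemma}

\begin{proof}
The complement of $\beta_1\cup\dots\cup\beta_E$ is an annulus with core $c$, and
$\beta_0$ cuts it into a disk. Lift this cell decomposition to $\Sigma$. All its
$0$-cells are branch points, so there are no odd $0$-cochains. Hence $H$ is the
space of odd $1$-cochains $(Z_0,\dots,Z_E)$ that satisfy the single relation
given by the disk. The boundary of the disk runs along $\beta_1$ twice, in
opposite directions. As both bases of $R_1$ lie on the same side of $c$, it does
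so on opposite sheets. So $Z_1$ has coefficient $\pm2$ in the relation, and the
other $Z_e$ are linear coordinates on $H$ defined over $\R$.
\end{proof}

A {\em ray} is a path avoiding the vertices that runs horizontally until it
meets $c$, and then runs around $c$ forever. We take the branch of $dw$ that is
positive on the horizontal part, and we follow $c$ in the direction in which
$\Re w$ increases. Rays arriving at the same side of $c$ follow it in the same
direction, and rays arriving at opposite sides follow it in opposite directions.
There is a $\delta\in(0,1/2]$ such that $\Re dw\ge\delta|dw|$ along all rays.

\begin{lemma}\label{lm:riccati}
Let $0<\rho\le\delta$. Suppose that $|\lambda^{-2}V-1|<\delta\rho$ along a ray,
where $V$ is written in the coordinate $w$. Then the monodromy along $c$ has
distinct eigenvalues, and exactly one of its eigenlines consists of solutions
with
\begin{equation}\label{eq:riccati}
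|\psi_w/\psi+\lambda|\le\rho\lambda\qquad\text{along the whole ray.}
\end{equation}
\end{lemma}

\begin{proof}
Write $\psi_w/\psi=\lambda(\tau-1)$. Then
$\tau_w=\lambda(2\tau-\tau^2+\lambda^{-2}V-1)$. Where $|\tau|=\rho$, the
derivative of $|\tau|$ by arc length exceeds
$\lambda(2\delta\rho-\rho^2-\delta\rho)\ge0$. So moving backwards along the ray
maps the disk $|\tau|\le\rho$ into its interior. In particular, one backward
turn around $c$ is a loxodromic M\"obius transformation with exactly one fixed
point in this disk.
\end{proof}

We call these solutions {\em recessive} along the ray. The two sides of $c$ give
the two different eigenlines, since their branches of $dw$ are opposite.

\begin{proof}[Proof of Proposition \ref{pr:wkb}]
We measure $|\psi|$ in a flat coordinate. All error terms are uniform in
$a\in B$. By (1), Lemma \ref{lm:riccati} applies away from the vertices, with
$\rho\to0$ as $\lambda\to\infty$.

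{\em Step 1. Normalized solutions.}
For a prong $k$ issuing from a vertex $x$, let $\psi_k$ be a recessive solution
along $k$, continued into the adjacent parallelograms. In such a parallelogram,
$\psi_k$ is also recessive along the ray from the center to the base that $k$
touches, because it lies in the same eigenline along $c$. By
\eqref{eq:riccati}, we can scale $\psi_k$ so that
\begin{equation}\label{eq:size}
\log|\psi_k(y)|=-\lambda\Re\int_x^ydw+o(\lambda)
\end{equation}
at these centers, and on bounded arcs of $c$ starting at the tip of $k$. Here
$dw$ is positive along $k$.

Let $k$ and $\tilde k$ form a horizontal side of a parallelogram, in
counterclockwise order about their vertex. Their branches of $dw$ are opposite.
So at the center
$|\langle\psi_k,\psi_{\tilde k}\rangle|
=2\lambda(1+o(1))|\psi_k\psi_{\tilde k}|=e^{o(\lambda)}$.
As each vertex has an odd number of prongs, we can rescale the $\psi_k$ so that
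\begin{equation}\label{eq:wronskian}
\langle\psi_k,\psi_{\tilde k}\rangle=1\qquad\text{for every horizontal side.}
\end{equation}
This keeps \eqref{eq:size}, and it determines the $\psi_k$ up to one sign at
each vertex. So we may take them holomorphic in $a$.

{\em Step 2. A real plane at each vertex.}
To each horizontal side we attach the plane $\R\psi_k+\R\psi_{\tilde k}$. We
claim that the planes on the two sides of a prong agree. Let $\psi$ be the
solution of this prong, and let $\psi_-$ and $\psi_+$ be those of the preceding
and the following prong, continued to it. By \eqref{eq:wronskian},
$\psi_-+\psi_+=s\psi$ with $s=\langle\psi_-,\psi_+\rangle$. At a zero, $s=\pm1$
by (2) and \eqref{eq:wronskian}. At a pole, $\psi_\pm$ are the images of $\psi$
under the local monodromy and its inverse, so $s$ is the trace. In both cases
$s$ is real, which proves the claim.

{\em Step 3. Matching the planes.}
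Orient the two sides of $c$ as the boundary of the cut surface. If a base runs
from the prong $k$ to the prong $k'$, then $\psi_{k'}=t\psi_k$ along it, for a
constant $t\ne0$. By \eqref{eq:wronskian}, the constants of the two bases of
$R_e$ are of the form $t_e$ and $-t_e$. We also put
$t_0=\langle\psi_{k_+},\psi_{k_-}\rangle$, computed on $\beta_0$. By
\eqref{eq:riccati} and \eqref{eq:size}, for suitable signs of the $Z_e$,
\begin{equation}\label{eq:asymptotic}
\log|t_e|=\lambda\Re Z_e+o(\lambda)\qquad(0\le e\le E).
\end{equation}

The product of the constants along one side of $c$ is the inverse of an
eigenvalue of the monodromy along that side. On the other side, both the
eigenline and the orientation are the opposite ones. So the two products are
equal. Since $E$ is even, this reads
\begin{equation}\label{eq:relation}
\prod_{e\in I_+}t_e^2=\prod_{e\in I_-}t_e^2,
\end{equation}
where $I_+$ (resp.\ $I_-$) indexes the parallelograms with both bases on the
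side of $k_+$ (resp.\ $k_-$).

Suppose that $t_e$ is real for all $e\ne1$. Then $t_1$ is real by
\eqref{eq:relation}. So the two planes in each parallelogram coincide, and we
get a parallel field of real planes on the complement of $c$ and the disks.
On the side of $k_+$, the plane is invariant under the monodromy along $c$ and
contains the eigenvector $\psi_{k_+}$. Hence both eigenvalues are real, and the
plane also contains a non-zero multiple of $\psi_{k_-}$. The Wronskian is real
on the plane and $t_0$ is real, so the plane is $\R\psi_{k_+}+\R\psi_{k_-}$.
The same holds on the side of $k_-$. Thus the field extends across $c$, and it
gives $\mathcal V$.

{\em Step 4. Choice of $a$.}
The map $\Phi_\lambda=\lambda^{-1}(\log t_e)_{e\ne1}$ is holomorphic on $B$.
By \eqref{eq:asymptotic}, its real part converges uniformly to that of
$Z=(Z_e)_{e\ne1}$. Hence $d\Phi_\lambda\to dZ$ on compact subsets. By Lemma
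\ref{lm:basis} and the inverse function theorem, for large $\lambda$ the image
of $\Im\Phi_\lambda$ contains a ball whose radius is independent of $\lambda$.
So for large $\lambda$ it contains a point of $(\pi/\lambda)\Z^E$. At a preimage
$a$ of this point, $t_e$ is real for all $e\ne1$.
\end{proof}

\begin{remark}\label{rm:recessive}
By construction, $\mathcal V$ contains a recessive solution for each prong.
\end{remark}

\section{The sharp Osserman-type inequality}
\label{sec:osserman}

\begin{theorem}[Sharp Osserman-type inequality]\label{th:main}
Let $\gamma$, $n$ and $d$ be non-negative integers. There is a complete CMC $1$
face of genus $\gamma$ with $n$ ends and $\deg(G)=d$ if and only if one of the
following holds:
\begin{enumerate}
\item $n\ge2$ and $d\ge\gamma+n-1$;
\item $n=1$, and either $\gamma=d=0$ or $3\le\gamma\le d\le2\gamma-2$;
\item $n=0$, $\gamma\ge3$ and $d=\gamma-1$.
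\end{enumerate}
The face can be chosen to have elliptic ends, and if $d=\gamma+n-1$, to be
embedded outside a compact subset of $\dS$. Furthermore, a complete CMC $1$ face
satisfies $\deg(G)=\gamma+n-1$ if and only if all its ends are properly
embedded.
\end{theorem}

\begin{proof}
The last assertion follows from Theorems \ref{th:known} and \ref{th:irregular}.

Let $f$ be complete with $\deg(G)=d$. Then $d\ge\gamma+n-1$ by Theorem
\ref{th:known}. If $d=0$, then $M$ has a local isometry into the plane and is
not compact, so $(\gamma,n)=(0,1)$. Now let $d>0$ and $n\le1$. By
\eqref{eq:dual}, the forms $\eta$, $G\eta$ and $G^2\eta$ are holomorphic on $M$
and have no common zero. So the divisor of $\eta$ on $M$ is twice the polar
divisor of $G$. If $n=0$, this gives $2d=2\gamma-2$. Then $\gamma\ge3$, because
a surface of genus two has no meromorphic function of degree one.

Let $n=1$, and call the end $p$. After a rigid motion, $G$ has a zero at $p$,
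say of order $m\le d$. Then $\eta$ has $2d$ zeros on $M$, and so it has a pole
of order $2d-2\gamma+2$ at $p$. By Lemma \ref{lm:normal}, $\Ord_pQ\ge-2$, so
$G\eta$ has at most a simple pole at $p$. It has no other pole, so it is
holomorphic by the residue theorem (this is the balancing of the flux of
\cite{RUY}). Hence
\[
2d-2\gamma+2\le m\le d,
\]
and so $\gamma\le d\le2\gamma-2$.

It remains to exclude $\gamma=2$, in which case $d=m=2$. Choose $z$ so that
$G=z^2$. Since $\eta$ has no residue, $\eta=(bz^{-2}+O(1))dz$ with $b\ne0$. Then
$V=\frac34z^{-2}-2bz^{-1}+O(z)$ in \eqref{eq:hill}. The exponent difference is
$2$, so $g$ has the first form in \eqref{eq:normal}, and no solution has a
logarithmic term. But substituting $\psi=z^{-1/2}(1+c_1z+c_2z^2+\cdots)$ gives
$c_1=2b$ and $bc_1=0$, a contradiction. So the conditions are necessary.

Example \ref{ex:zero} and Propositions \ref{pr:double} and \ref{pr:top} below
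realize all the listed triples, with elliptic ends. When $d=\gamma+n-1$, their
ends are properly embedded by Theorem \ref{th:known}, and $G$ takes distinct
values at distinct ends. At a complete regular elliptic end $p$, the line $\R f$
converges to the null line that represents $G(p)$; see
\cite[Lemmas 3.3 and 3.5]{F}, where the end is placed so that $G(p)=0$. So small
neighborhoods of the ends have disjoint images, and $f$ is embedded outside a
compact set.
\end{proof}

\begin{corollary}
Let $n\ge1$. If $(\gamma,n)\ne(1,1),(2,1)$, then the least value of $\deg(G)$
among complete CMC $1$ faces of genus $\gamma$ with $n$ ends is $\gamma+n-1$.
If a complete CMC $1$ face has genus one or two and a single end, then
$\deg(G)=\infty$ and the end is not embedded.
\end{corollary}

\section{Examples}
\label{sec:examples}

We begin with the cases that can be written down explicitly.

\begin{example}[Genus zero, at most three ends]\label{ex:zero}
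The horosphere has $(n,d)=(1,0)$. In the remaining cases we apply Lemma
\ref{lm:construct}. For $n=2$ and $d\ge1$, take $G=z^d$ and $g=z^{1/2}$ on
$\C\setminus\{0\}$. These are catenoids and their covers.

For $(n,d)=(3,2)$ we take a symmetric trinoid (cf.\ \cite{LY}). Put $x=z^3$ and
\[
G=z^2,\qquad Q=\frac{15}{64}\,\frac{dx^2}{x(x-1)^2},
\]
with ends at the cube roots of unity. In the variable $x$, Equation
\eqref{eq:hill} has three singular points, with exponent differences
$\frac23,\frac23,\frac14$. So the local monodromies have traces $1,1,-\sqrt2$.
After changing the signs of the first two matrices, these are the traces for the
hyperbolic triangle with angles $\frac\pi3,\frac\pi3,\frac\pi4$. The three
traces determine an irreducible representation up to conjugacy. So a suitable
$g$ has monodromy in $PSU(1,1)$, and Remark \ref{rm:exponent} applies.

For $n=3$ and $d\ge3$, put
\[
g_\mu=z^\mu\,\frac{(\mu-1)z-(\mu+1)}{(\mu+1)z-(\mu-1)},
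\quad\text{so that}\quad
g_\mu'=\frac{\mu(\mu^2-1)z^{\mu-1}(z-1)^2}{((\mu+1)z-(\mu-1))^2}.
\]
Then $S_z(g_\mu)=\frac{1-\mu^2}{2z^2}-\frac{4}{z(z-1)^2}$. Take $G=g_{d-1}$ and
$g=2g_{1/2}$ on $\C\setminus\{0,1\}$. Here $Q$ is a non-zero multiple of
$dz^2/z^2$ and $|g(1)|=2$, so all the hypotheses hold.
\end{example}

Most of the other triples are realized on double covers of a torus or a sphere.

\begin{proposition}\label{pr:double}
In each of the following cases there is a complete CMC $1$ face of genus
$\gamma$ with $n$ ends, all elliptic, and with $\deg(G)=d$:
\begin{enumerate}
\item[(A)] $\gamma\ge3$, and either $n=0$ and $d=\gamma-1$, or $n=1$ and
$\gamma\le d\le2\gamma-3$;
\item[(B)] $n\ge2$ and $d\ge\gamma+n-1$, where $n\ge4$ if $\gamma=0$.
\end{enumerate}
Moreover, $G$ takes distinct values at distinct ends.
\end{proposition}

\begin{proof}
{\em Step 1. The family.}
We shall take $G=\sqrt\phi$, where $\phi$ is a meromorphic function of degree
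$d$ on a surface $Y$. Write its divisor as $\sum\nu_iy_i$, and put
$\theta=d\phi/(2\phi)$. By critical points we mean the zeros of $\theta$.

In case (A), $Y$ is a torus. The function $\phi$ has $d$ simple poles,
$2\gamma-3-d$ simple zeros, and one further zero of order $2(d-\gamma)+3$. It
exists by Abel's theorem. After deforming it as a branched cover, its
$2\gamma-2$ critical points are simple and have distinct values. We put $k=0$.

In case (B), $Y$ is the sphere. Write $n=2k+e$ with $e\in\{0,1\}$, and put
$m_1=d-\gamma-n+2$ and $m_2=\dots=m_k=1$. Among the numbers $|\nu_i|$, we take
$2\gamma+2-e$ equal to $1$, $m_1+2k-3$ equal to $2$, and $e$ equal to $3$. Their
sum is $2d$, and every smaller positive integer is the sum of some of them. So
we can divide them into zeros and poles. We require one critical point $x_1$ of
multiplicity $m_1$ and $2\gamma+2k-3$ further simple ones, all with distinct
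values. We call $k-1$ of the latter $x_2,\dots,x_k$. By a theorem of Song and Xu
\cite[Theorem 1.1]{SX}, when the $\nu_i$ are coprime and the Riemann--Hurwitz
relation holds, such a function exists if and only if each critical point has
multiplicity less than $d$. This is so here, as $\gamma+n>2$.

In both cases, let $\alpha$ be a $1$-form on $Y$ with divisor
\begin{equation}\label{eq:alpha}
\sum_{|\nu_i|=2}y_i-\sum_{j=1}^k(m_j+1)x_j ,
\end{equation}
and put $q=\alpha\theta$. Then $q$ has simple poles at the $x_j$ and at the
$y_i$ with $\nu_i$ odd. Its zeros are the remaining critical points, and they
are simple. Thus $E/2=2\gamma-2$ in case (A), and $E/2=2\gamma+k-1$ in case (B).

With all the special points labelled, the covers $\phi$ form a Hurwitz space.
It is a smooth quasi-projective variety with a universal family, and the
critical values are local coordinates on it (see \cite{Fu}). We fix one critical
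value in case (A), and the values $\phi(x_1),\dots,\phi(x_k)$ in case (B). Let
$\mathcal N$ be a connected component of the resulting variety of triples
$(Y,\phi,\alpha)$. Counting the free critical values and the scale of $\alpha$
gives $\dim\mathcal N=E/2$.

{\em Step 2. A good point.}
We first show that the family is effective. Up to finitely many labellings,
$(Y,q)$ determines the critical points and the $y_i$ with $\nu_i$ odd. In case
(B), write $\phi=\phi_0P_1^2/P_2^2$, where the rational function $\phi_0$
accounts for the odd points and $P_1,P_2$ are polynomials. The numerator of
$\theta$ is bilinear in $(P_1,P_2)$. It is never identically zero for
$P_1,P_2\ne0$, since $\phi_0$ is not a square. So it defines a morphism from a
product of projective spaces to a projective space. This morphism pulls
$\mathcal O(1)$ back to an ample bundle, so it has finite fibers. Hence in both
cases there are finitely many choices for the divisor of $\phi$. A fixed
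critical value then determines $\phi$, and $\alpha=q/\theta$.

Next take a path in $\mathcal N$. Identify the surfaces along it by
diffeomorphisms that preserve the special points, are holomorphic near them, and
preserve $\phi$ near each $x_j$. The last condition can be met because
$\phi(x_j)$ is fixed. We denote the derivative along the path by a dot. Then
$\dot\theta=d\xi$, where $\xi=\dot\phi/(2\phi)$ is a smooth function on $Y$ that
vanishes near the poles of $\alpha$. Differentiating $\theta=(\theta/v)v$ and
using $\alpha\wedge v=0$, we get $\alpha\wedge\dot\theta=v\wedge\dot v$.
So by Stokes' theorem
\[
\Omega(\Pi,\dot\Pi)=\int_\Sigma v\wedge\dot v=2\int_Y\alpha\wedge d\xi=0 .
\]
By Proposition \ref{pr:hodge} and Remark \ref{rm:good}, there is a good point
$a_0$.

{\em Step 3. Adjusting the points $x_j$.}
This step is needed only in case (B). Use a coordinate $x$ on $Y$ for which
$\infty$ is not a special point. We keep the $x_j$ and the constant factors of
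$\phi$ and $\alpha$ fixed, and move the $y_i$. This changes $\phi$, the form
$\theta=\frac12\sum\nu_i\,dx/(x-y_i)$, and, through \eqref{eq:alpha}, the form
$\alpha$.

The first $m_j$ Taylor coefficients of $\theta$ at $x_j$, for all $j$ together,
define a submersion in the variables $y_i$. Otherwise some non-zero function
$\sum_j\sum_{s=2}^{m_j+1}b_{js}(x-x_j)^{-s}$ would vanish at every $y_i$. But
such a function has at most $\sum(m_j+1)-2$ finite zeros, while the number of
the $y_i$ is greater than this by $2\gamma+2$.

These Taylor coefficients vanish initially. So by the implicit function theorem
we can move the $y_i$ by $O(\lambda^{-2})$, holomorphically in $a$ near $a_0$,
in such a way that the new data $\phi_\lambda$, $\theta_\lambda$,
$\alpha_\lambda$ satisfy
\begin{equation}\label{eq:adjust}
-\lambda^2\alpha_\lambda\theta_\lambda
=\left(\frac{m_j^2-\frac14}{4(x-x_j)^2}+O\Bigl(\frac1{x-x_j}\Bigr)\right)dx^2
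\qquad(j=1,\dots,k).
\end{equation}
Then $\phi_\lambda$ has local degree $m_j$ at $x_j$. In case (A) we leave the
data unchanged.

{\em Step 4. The surface.}
Let $\overline M\to Y$ be the double cover on which $G=\sqrt{\phi_\lambda}$ is
defined. It has genus $\gamma$, and $\deg(G)=d$. Put
$\eta=-\lambda^2\alpha_\lambda/G$, so that
$Q=-\lambda^2\alpha_\lambda\theta_\lambda$. Let $M$ be the complement of the $n$
points that lie over some $x_j$ or over a $y_i$ with $|\nu_i|\ge3$. On $M$ the
zeros and poles of $G$ are simple. They are exactly the zeros of the pull-back
of $\alpha_\lambda$, which are also simple. So \eqref{eq:immersed} holds.

Both $Q$ and $S(G)$ are defined on $Y$, so \eqref{eq:hill} is the pull-back of
an equation on $Y$. That equation satisfies (1) of Proposition \ref{pr:wkb}. Its
exponent difference is $|\nu_i|/2$ at a point $y_i$ with $\nu_i$ odd, and it is
$1/2$ at $x_j$ by \eqref{eq:adjust}. So the local monodromy has trace zero at
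these points. At all other points it is $\pm I$ by Lemma \ref{lm:construct}.
Thus (2) holds too. Hence for large $\lambda$ and suitable $a$, a ratio $g$ of
solutions has monodromy in $PSU(1,1)$, already on $Y$.

Now apply Remark \ref{rm:exponent} on $Y$. At an end over $x_j$ we get
$g=z^{\pm1/2}$ and $\Ord Q=-2$. At an end over $y_i$ we get $g=z^{\pm\nu_i}$
with $|\nu_i|\ge3$, and $\Ord Q=0$. So Lemma \ref{lm:construct} gives a complete
CMC $1$ face with elliptic ends. The values of $G$ at the ends are
$\pm\sqrt{\phi_\lambda(x_j)}$ and at most one of $0$ and $\infty$. They are
distinct for large $\lambda$.
\end{proof}

Only the largest degree for one end is left.

\begin{proposition}\label{pr:top}
For each $\gamma\ge3$ there is a complete CMC $1$ face of genus $\gamma$ with a
single end, which is elliptic, and with $\deg(G)=2\gamma-2$.
\end{proposition}

Here no symmetry keeps the singular set away from the end, and we use the
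following lemma instead. Put $\varpi=e^{2\pi i/3}$.

\begin{lemma}\label{lm:airy}
Let $m$ be a positive integer and $b_0$ an algebraic number. Suppose that all
solutions of
\begin{equation}\label{eq:model}
\zeta u''-mu'=(\zeta^2+b_0)u
\end{equation}
are entire. For $k=0,1,2$, let $u_k\ne0$ be a solution that decays along
$\varpi^{-k}\R^+$, and let $u_*\ne0$ be a solution with $u_*(0)=0$. Then $u_0$,
$u_1$, $u_2$ define distinct points of the projective line of solutions, and
$u_*$ does not lie on the circle through them.
\end{lemma}

\begin{proof}
By the Liouville--Green approximation, in the sector
$|\arg(\varpi^k\zeta)|\le2\pi/3$ the solution $u_k$ is asymptotic to a constant
times a power of $\zeta$ times $\exp(-\frac23(\varpi^k\zeta)^{3/2})$. It grows
along the other two rays, so the $u_k$ are pairwise independent. Scale them so
that $\sum u_k=0$. The solutions $y_k=\varpi^k\Ai(\varpi^k\zeta)$ of Airy's
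equation $y''=\zeta y$, and their derivatives, have asymptotics of the same
form, and $\sum y_k=0$. So there are entire functions $A$ and $B$ with
\[
u_k=Ay_k+By_k'\qquad(k=0,1,2).
\]
Between two adjacent rays, the corresponding exponentials are reciprocal.
Cramer's rule for that pair shows that $A$ and $B$ grow at most polynomially
there. So they are polynomials.

Consider all pairs of polynomials $(A,B)$ for which $y\mapsto Ay+By'$ sends
solutions of Airy's equation to solutions of \eqref{eq:model}. They are cut out
by linear equations with algebraic coefficients. Each such map sends $y_k$ to a
multiple of $u_k$, and the three factors agree because $\sum y_k=0$. So these
pairs form a line, and after scaling, $A$ and $B$ have algebraic coefficients.

The exponents of \eqref{eq:model} at $0$ are $0$ and $m+1$, so
$(A(0),B(0))\ne(0,0)$. In the projective coordinate $y'(0)/y(0)$, the point
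$u_*$ is $-A(0)/B(0)$, which is algebraic or $\infty$. The points $u_k$ are
$\varpi^k\Ai'(0)/\Ai(0)$. They lie on the circle about $0$ of radius
\[
\left|\frac{\Ai'(0)}{\Ai(0)}\right|
=\frac{3^{1/3}\,\Gamma(2/3)}{\Gamma(1/3)}
=\frac{2\pi}{3^{1/6}\,\Gamma(1/3)^2}.
\]
This number is transcendental, because $\pi$ and $\Gamma(1/3)$ are algebraically
independent by a theorem of Chudnovsky \cite{C}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:top}]
{\em Step 1. The family.}
Let $Y=\overline M$ be the hyperelliptic curve $y^2=P(x)$, where $P$ is monic of
degree $2\gamma+1$ and $P(0)=P(1)=0$. Let $W$ be a polynomial of degree
$\gamma-3$ such that $PW$ has simple roots, and put $q=W(x)\,dx^2/y$. This
differential is holomorphic and has simple zeros, one of which is the point $p$
at infinity. The family is effective and has dimension $3\gamma-3=E/2$.

The hyperelliptic involution sends $q$ to $-q$. So it lifts to an automorphism
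of $\Sigma$ that multiplies $v$ by $i$. Hence $T_a$ lies in the $i$-eigenspace
of this automorphism, and $\overline{T_a}$ lies in the $(-i)$-eigenspace.
Therefore a general point is non-degenerate, and there is a good point $a_0$.

For small $\varepsilon\ne0$, put
\[
G=\int(1+\varepsilon x)W(x)\,dx,\qquad \eta=-\lambda^2\frac{dx}{y},\qquad
Q=-\lambda^2(1+\varepsilon x)\,q .
\]
Then \eqref{eq:immersed} holds on $M=Y\setminus\{p\}$, and we have
$\deg(G)=2\gamma-2$ and $\Ord_pQ=-1$.

{\em Step 2. The monodromy.}
Put $m=2\gamma-2$, and choose a coordinate $z$ at $p$ with $dx/y=z^mdz$. Then
$x\sim\kappa_1z^{-2}$ and $q\sim\kappa_2z\,dz^2$, where $\kappa_1$ and
$\kappa_2$ are non-zero and holomorphic in $a$. Put
\[
\sigma=(\kappa_2\lambda^2)^{-1/3},\qquad z=\sigma\zeta,\qquad
\varepsilon=b\sigma^2/\kappa_1 .
\]
Eliminating $\chi$ from \eqref{eq:column}, we obtain
\begin{equation}\label{eq:scaled}
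\zeta u''-mu'=\bigl(\zeta^2h_1(\sigma\zeta)+b\,h_2(\sigma\zeta)\bigr)u ,
\end{equation}
where $h_1$ and $h_2$ are holomorphic and $h_1(0)=h_2(0)=1$.

Substitute $u=\sum c_j\zeta^j$. The coefficients of $\zeta^0,\dots,\zeta^m$ give
a square linear system for $c_0,\dots,c_m$, and any non-zero solution of it has
$c_0\ne0$. So all solutions of \eqref{eq:scaled} are holomorphic at $0$ if the
determinant of this system vanishes. For $\sigma=0$ the system is
\[
bc_j+(j+1)(m-j)c_{j+1}+c_{j-2}=0\qquad(0\le j\le m).
\]
Its matrix is $bI+C$, where $C$ is an irreducible matrix of non-negative
integers. By the Perron--Frobenius theorem, $\det(bI+C)$ has a simple root
$b_0<0$, and this root is algebraic. By the implicit function theorem, the
determinant has a root $b(\lambda,a)$ that is holomorphic in $a$ and tends
uniformly to $b_0$ as $\lambda\to\infty$.

With this choice of $b$ we have $0\ne\varepsilon\to0$, and $F$ has trivial
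monodromy around $p$. So Proposition \ref{pr:wkb} applies, and for each large
$\lambda$ it gives a point $a$ and a plane $\mathcal V$. By Lemma
\ref{lm:construct} we obtain a CMC $1$ face on $M$.

{\em Step 3. Completeness.}
The function $g$ is meromorphic at $p$ and $\Ord_pQ=-1$. So by Lemma
\ref{lm:construct} it suffices to show that $|g(p)|\ne1$ for large $\lambda$.
Through \eqref{eq:column} we regard $\mathcal V$ as a plane of solutions of
\eqref{eq:scaled}, with basis $U_1,U_2$. Then $g=(U_1'+iU_2')/(U_1'-iU_2')$.
Every solution satisfies $u'(0)=-b\,u(0)/m$. Hence $|g(p)|=1$ if and only if
$\mathcal V$ contains a non-zero solution that vanishes at $0$. Suppose that
this happens for a sequence $\lambda\to\infty$. By Remark \ref{rm:recessive},
this solution and the recessive solutions of the three prongs at $p$ then lie on
one circle in the projective line of solutions.

Let $w$ be the flat coordinate centered at $p$, so that
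$\lambda w=\frac23\zeta^{3/2}(1+O(z))$. For $|z|$ small and $|\zeta|\ge K$,
where $K$ is a large constant, we have $\varepsilon x=O(\zeta^{-2})$. Cauchy's
estimates give $G_{ww}/G_w=O(w^{-1})$ and $S_w(G)=O(w^{-2})$ there, uniformly in
$\lambda$. So $\lambda^{-2}V-1=O(\zeta^{-2})$, and Lemma \ref{lm:riccati}
applies with $\rho=\delta$ to each prong, starting from $|\zeta|=K$. By
\eqref{eq:column} and \eqref{eq:riccati}, the recessive solution satisfies
\[
\Re\frac{u_w}{u}
=\Re\frac{\lambda^2(1+\varepsilon x)}{\psi_w/\psi+G_{ww}/(2G_w)}
\le-\frac\lambda2
\]
on this part of the prong near $p$, if $K$ is large enough.

As $\lambda\to\infty$, Equation \eqref{eq:scaled} converges to
\eqref{eq:model}, and the prongs converge to the rays $\varpi^{-k}\R^+$. After
scaling and passing to a subsequence, our four solutions converge to non-zero
solutions of \eqref{eq:model}. The convergence is locally uniform on
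$\C\setminus\{0\}$, and hence on $\C$. One limit vanishes at $0$, and by the
last estimate the other three decay along the three rays. These four limits lie
on a circle, which contradicts Lemma \ref{lm:airy}.
\end{proof}

\end{document}
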